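# Exact Nonlinear Conductance for the Two Channel Anderson Model with Arbitrary Couplings to the Leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential conductance of a two channel Kondo or Anderson impurity is computed exactly in the scaling regime, for every ratio of bias to temperature and every ratio of the couplings to the two leads. The scaling function is a single integral over the solution of a Painlevé VI system, which becomes a damped pendulum at zero temperature. It depends on the coupling ratio and differs at leading order from the curve obtained with the equilibrium self-energy. The part of the signal that is odd in the bias is a second universal function, whose amplitude vanishes for a particle-hole symmetric impurity. The nonequilibrium spectral function and the scaling function of a quantum dot with only one biased channel are also obtained.

PACS numbers: 72.15.Qm, 72.10.Fk, 73.63.Kv

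---

The two channel Kondo model [1] is the simplest impurity model whose ground state is not a Fermi liquid. The evidence for it in Cu point contacts [2] and in quantum dots [3,4] comes largely from the differential conductance. For $V,T\ll T_K$ (we set $e=\hbar=k_B=1$) the data are fitted to

$$G(V,T)-G(0,T)=B_\Sigma T^{1/2}H(V/T).\tag{1}$$

These measurements are made out of equilibrium, but the exact theory used to interpret them is an equilibrium theory.

Hettler, Kroha, and Hershfield [5] computed $H$ numerically in the Noncrossing Approximation (NCA). They found scaling, corrections to it, and a bias asymmetry for unequal couplings to the leads. The Affleck–Ludwig self-energy [6] gives $H$ exactly when one lead is a weak probe [7]. Von Delft, Ludwig, and Ambegaokar [8] applied it to a point contact by assuming that the bias changes the scattering amplitude only at order $V/T_K$. Mitra and Rosch [9] treated the bias in an expansion controlled for many channels. The known exact finite bias solutions [10] require special anisotropic couplings or a bias between the two screening channels. To our knowledge $H$ has not been obtained for general couplings, where the impurity sees a two step distribution.

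In this paper we solve that problem. We take the established description of the low energy fixed point as input. We work to first order in its leading irrelevant operators, which is what defines the scaling regime, and make no expansion in $V/T$ or in the coupling ratio.

The model has four species of electrons, $j=1,2,3,4$, standing for $(\uparrow,1),(\downarrow,1),(\uparrow,2),(\downarrow,2)$. The arrow is the active index and the number is the channel. The band is wide, and there is no level splitting or channel anisotropy. The leads have chemical potentials $\pm V/2$, Fermi functions $f_{L,R}$, and couplings $\Gamma_L+\Gamma_R=1$. Only the even one of the combinations

$$\psi_e=\sqrt{\Gamma_L}\,\psi_L+\sqrt{\Gamma_R}\,\psi_R,\qquad \psi_o=\sqrt{\Gamma_R}\,\psi_L-\sqrt{\Gamma_L}\,\psi_R$$

couples to the impurity. Incoming fields are labeled by the time at which they reach it.

Let $S(\omega)$ be the Fourier transform of $\langle\{\psi^{\rm out}(t),\psi_e^\dagger(0)\}\rangle$ in the steady state, where $\psi^{\rm out}$ is the outgoing even field. The impurity spectral function is $A_d\propto1-{\rm Re}\,S$. Apart from an ohmic term, the current through a tunnel junction or a clean point contact [5,11] is a constant times ${\rm Re}\,\mathcal J$, where

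$$\mathcal J=\int d\omega\,(f_L-f_R)\,S(\omega).\tag{2}$$

To state the result, let

$$\cos\theta=\Gamma_L-\Gamma_R,\qquad \sin\theta=2\sqrt{\Gamma_L\Gamma_R},\qquad m=\frac{V}{2\pi T},\qquad\kappa=m\sin\theta .$$

Let $a,b,h$ be the solution, regular at $\tau=0$, of

$$a'=-hb-\tfrac12\tanh\tfrac\tau2\;a,\qquad b'=ha-\tfrac12\coth\tfrac\tau2\;b,\qquad h'=\kappa^2ab,\tag{3}$$

with $a(0)=1$, $b(0)=0$, $h(0)=m\cos\theta$. Define $\chi$ and $\Phi$ by

$$\chi'=h,\qquad \Phi'=\kappa^2(a^2+b^2)\sinh\tau,\qquad \chi(0)=\Phi(0)=0 .\tag{4}$$

With $y=\tanh\frac\tau2$, set

$$K=1+\frac38\int_0^1dy\,\frac{1-y^2}{y^{3/2}}\,(1-\mathcal E),\qquad \mathcal E=\cosh\tfrac\tau2\;e^{-\Phi-i\chi}(a-ib).\tag{5}$$

We will show that $\mathcal J=\Lambda VT^{1/2}K$, where the complex constant $\Lambda$ is independent of $V$, $T$, and $\theta$. Hence

$$\boxed{\,G(V,T)-G(0,0)=T^{1/2}\left[B_\Sigma\,{\rm Re}\,\partial_m(mK)+B_A\,{\rm Im}\,\partial_m(mK)\right]\,}\tag{6}$$

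with $B_A/B_\Sigma=-{\rm Im}\Lambda/{\rm Re}\Lambda$. Both amplitudes are fixed by equilibrium properties. For $B_A=0$ the function in Eq. (1) is $H={\rm Re}\,\partial_m(mK)-1$.

Equations (3) can be written as integral equations for $a\cosh\frac\tau2$, $b\sinh\frac\tau2$, and $h$. Their iteration converges for small $\tau$, so the regular solution is unique and real. Since $(a^2+b^2)'\le-y\,(a^2+b^2)$, it exists for all $\tau$ and $|\mathcal E|\le1$. Thus Eq. (5) converges, and ${\rm Re}\,K\ge1$. In the variable $y^2$, the vector $(h,\ \kappa b\sinh\frac\tau2,\ \kappa a\cosh\frac\tau2)$ obeys the nonautonomous Euler top, a known form of the sixth Painlevé equation [12].

The derivation starts from two known facts about the fixed point. Bosonize the incoming even fields as $\psi_{ej}\propto U^{(j)}_{-1}$, where

$$U_q=\,:\!e^{iq\phi}\!:\,,\qquad U_q(t_1)U_p(t_2)=(t_1-t_2)^{qp}:\!U_q(t_1)U_p(t_2)\!: .$$

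The spin, flavor, and spin-flavor bosons are

$$\phi_s=\tfrac12(\phi_1-\phi_2+\phi_3-\phi_4),\quad\phi_f=\tfrac12(\phi_1+\phi_2-\phi_3-\phi_4),\quad\phi_x=\tfrac12(\phi_1-\phi_2-\phi_3+\phi_4).$$

First, scattering at the fixed point reverses $\phi_x$ [13,14]. The valence of the Anderson impurity adds only a constant phase shift [15]. For species 1 this gives

$$\psi^{\rm out}\propto U^{(1)}_{-1/2}U^{(2)}_{-1/2}U^{(3)}_{-1/2}U^{(4)}_{1/2}.\tag{7}$$

Second, the leading irrelevant operators are the spin and flavor singlets of dimension $3/2$ [6,14,15],

$$\delta H=\gamma\,(\lambda_s\,\partial\phi_s\cos\phi_x+\lambda_f\,\partial\phi_f\sin\phi_x).\tag{8}$$

Here $\gamma$ is the impurity Majorana mode, and $\lambda_f=0$ in the particle-hole symmetric Kondo model. Klein factors and $\gamma$ will contribute only to $\Lambda$. Equations (7) and (8) are operator statements, so they hold in any state whose excitations lie well below $T_K$. The bias enters only through the state of the incoming electrons.

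That state commutes with the total number of electrons of each species, while Eq. (7) changes these numbers by half odd amounts. Therefore $S=0$ at the fixed point at any bias. The first correction to $\psi^{\rm out}(t_1)$ is $i\int dt_2\,[\delta H(t_2),\psi^{\rm out}(t_1)]$.

The product of these two operators has a square root branch point at $\tau=t_1-t_2=0$. The two orderings agree for $\tau<0$ by causality, so they are opposite for $\tau>0$. The integral thus becomes a contour around the positive axis, that is, a Hadamard finite part:

$$\delta\psi^{\rm out}(t_1)=-2i\;{\rm f.p.}\!\int_0^\infty d\tau\;\psi^{\rm out}(t_1)\,\delta H(t_1-\tau).\tag{9}$$

From now on $\pi T=1$, and dimensional analysis restores the factor $T^{1/2}$. In the even-odd basis the chemical potential is the matrix

$$\mu=m\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.$$

Write $\Psi=\sqrt{2\pi i}\,(\psi_e,\psi_o)$ and $\bar\Psi=\sqrt{2\pi i}\,(\psi_e^\dagger,\psi_o^\dagger)$, so that $\Psi_e=U_{-1}$ and $\bar\Psi_e=U_1$. For a single species define

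$$\begin{aligned}
D_\pm&=\langle U_{\mp1/2}(t_1)U_{\pm1/2}(t_2)\rangle=(\sinh\tau)^{-1/4}d_\pm(\tau),\\
w(s)&=\langle\bar\Psi(s)U_{-1/2}(t_1)U_{-1/2}(t_2)\rangle=(\sinh\tau)^{1/4}u(s),\\
\tilde w(s)&=\langle\Psi(s)U_{1/2}(t_1)U_{1/2}(t_2)\rangle=(\sinh\tau)^{1/4}\tilde u(s).
\end{aligned}$$

Only the term $e^{-i\phi_x}=U^{(1)}_{-1/2}U^{(2)}_{1/2}U^{(3)}_{1/2}U^{(4)}_{-1/2}$ of Eq. (8) balances the charges, and the average factorizes over species into $w\,D_+D_+D_-$. Because $:\!\partial\phi\,U_q\!:\,=\partial U_q/iq$, the factors $\partial\phi_s$ and $\partial\phi_f$ act as

$$i\left[\partial^{(1)}\pm(\partial^{(2)}-\partial^{(3)})-\partial^{(4)}\right],\tag{10}$$

with the upper sign for $\partial\phi_s$. Here $\partial^{(j)}$ differentiates the factor of species $j$ with respect to $t_2$. Species 2 and 3 cancel, so both operators give the same function:

$$\langle\bar\Psi(s)\,\psi^{\rm out}(t_1)\,\delta H(t_2)\rangle\propto D_+^2D_-^2\;\partial_{t_2}\!\left[w(s)/D_-\right].\tag{11}$$

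For any fermionic operator $X$, the modes of lead $l$ obey the Gibbs identity

$$\langle c_l^\dagger(\omega)X\rangle=f_l(\omega)\,\langle\{c_l^\dagger(\omega),X\}\rangle .$$

Since $\psi^{\rm out}$ anticommutes with the odd modes, this gives $\mathcal J=2\pi(\Gamma_L\Gamma_R)^{-1/2}\langle\psi_o^\dagger(t)\psi^{\rm out}(t)\rangle$. Denote the odd component of $u$ by $O(s)$, and let $O_{1,2}=O(t_{1,2})$. Equations (9) and (11) then yield

$$\mathcal J\propto\frac{VT^{1/2}}{i\kappa}\;{\rm f.p.}\!\int_0^\infty d\tau\,\frac{(d_+d_-)^2}{\sinh\tau}\left(\frac{O_1\sqrt{\sinh\tau}}{d_-}\right)'.\tag{12}$$

It remains to compute $d_\pm$ and $O_1$. In nonequilibrium bosonization such correlators are functional determinants [16]. We instead use their analytic structure in $s$, following the idea of Sato, Miwa, and Jimbo [17] that branch point operators of free fermions define isomonodromic problems.

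The operator $U_{-1/2}(t_1)U_{-1/2}(t_2)$ anticommutes with $\psi_o^\dagger(s)$ everywhere, and with $\psi_e^\dagger(s)$ outside $[t_2,t_1]$. The Gibbs identity therefore gives

$$u(s)=\int_{t_2}^{t_1}ds_1\;g(s_1)\,\frac{e^{i\mu(s-s_1)}}{\sinh(s-s_1)}\binom10,\tag{13}$$

where $g$ is proportional to the averaged anticommutator. The same form holds for $\tilde u$ with $\mu\to-\mu$. Both vectors are analytic away from the segment and its translates by multiples of $i\pi$, and both decay as $e^{-|{\rm Re}\,s|}$. They satisfy

$$u(s+i\pi)=-e^{-\pi\mu}u(s),\qquad\tilde u(s+i\pi)=-e^{\pi\mu}\tilde u(s).$$

Near the segment, normal ordering shows that

$$u=(P/R,\;O),\qquad R=[\sinh(s-t_1)\sinh(s-t_2)]^{1/2},$$

with $P$ and $O$ analytic. The operator product

$$U_1(s)U_{-1/2}(t)=(s-t)^{-1/2}\left[U_{1/2}+2(s-t)\,\partial U_{1/2}+\dots\right]$$

gives the expansions at the two ends,

$$P=d_-+2(s-t_1)\,d_-'+\dots,\qquad P=d_+-2(s-t_2)\,d_+'+\dots\tag{14}$$

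The corresponding formulas for $\tilde u=(\tilde P/R,\tilde O)$ follow by exchanging $d_+\leftrightarrow d_-$.

We now parametrize the unknown functions as

$$d_\pm=e^{-\Phi/4\mp i\chi/2},\quad h=\chi',\quad O_1=i\kappa\,d_+(a+ib),\quad O_2=i\kappa\,d_-(a-ib),\tag{15}$$

and show that they obey Eqs. (3) and (4). As $\tau\to0$, $u$ tends to the free propagator in Eq. (13). Hence $O_{1,2}\to i\kappa$, and likewise $\tilde O_{1,2}\to-i\kappa$. Also $d_\pm=1\mp\frac i2\tau\langle\partial\phi\rangle+\dots$ with $\langle\partial\phi\rangle=m\cos\theta$. These are the stated initial conditions.

Write $u\cdot v=u_ev_e+u_ov_o$ and $u\times v=u_ev_o-u_ov_e$. Because $\mu$ is symmetric and traceless, the dot and cross products below are periodic under $s\to s+i\pi$, while $R$ is antiperiodic. Each left side is meromorphic and decays as ${\rm Re}\,s\to\pm\infty$. By Liouville's theorem it is fixed by its simple poles, whose residues follow from Eq. (14):

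$$u\cdot\tilde u=\frac{d_+d_-}{R^2},\qquad\partial_su\cdot\tilde u-u\cdot\partial_s\tilde u=\frac{2ih\,d_+d_-}{R^2},\tag{16}$$

$$R\,u\times\partial_{t_1}u=-\frac{O_1d_-}{2\sinh(s-t_1)},\qquad R\,u\times\partial_{t_2}u=-\frac{O_2d_+}{2\sinh(s-t_2)}.\tag{17}$$

Explicitly, the left sides of Eq. (17) are $P\,\partial_{t_k}O-O\,\partial_{t_k}P-\frac12OP\coth(s-t_k)$. Setting $s=t_2$ in the first and $s=t_1$ in the second gives

$$\left(\frac{O_2\sqrt{\sinh\tau}}{d_+}\right)'=\frac{O_1d_-}{2d_+^2\sqrt{\sinh\tau}},\qquad\left(\frac{O_1\sqrt{\sinh\tau}}{d_-}\right)'=\frac{O_2d_+}{2d_-^2\sqrt{\sinh\tau}}.\tag{18}$$

With Eq. (15), these are the first two of Eqs. (3).

The same argument applied to $\tilde u$ gives these two linear equations with $h\to-h$. By uniqueness of their regular solution,

$$\tilde O_1=-i\kappa\,d_-(a-ib),\qquad\tilde O_2=-i\kappa\,d_+(a+ib).$$

The first of Eqs. (16) reads $P\tilde P+R^2O\tilde O=d_+d_-$. Its $s$ derivative at $t_1$ is $2(d_+d_-)'+O_1\tilde O_1\sinh\tau=0$, which is the equation for $\Phi$ in (4).

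To close the system we let $s\to+\infty$, where $\partial_su\to(i\mu-1)u$ and $\partial_s\tilde u\to(-i\mu-1)\tilde u$. Translation invariance gives $\partial_s=-\partial_{t_1}-\partial_{t_2}$. Equations (16) and (17) and their analogues for $\tilde u$ then become

$$\frac{u\cdot\mu\tilde u}{u\cdot\tilde u}\to h,\quad\frac{u\times\mu u}{u\cdot\tilde u}\to\kappa\left(a\cosh\tfrac\tau2+ib\sinh\tfrac\tau2\right),\quad\frac{\tilde u\times\mu\tilde u}{u\cdot\tilde u}\to\kappa\left(a\cosh\tfrac\tau2-ib\sinh\tfrac\tau2\right).$$

Since $\mu^2=m^2$, any two vectors satisfy $(u\times\mu u)(\tilde u\times\mu\tilde u)=m^2(u\cdot\tilde u)^2-(u\cdot\mu\tilde u)^2$. Therefore

$$h^2+\kappa^2\left(a^2\cosh^2\tfrac\tau2+b^2\sinh^2\tfrac\tau2\right)=m^2.\tag{19}$$

Differentiating, and using the first two of Eqs. (3), gives $hh'=\kappa^2hab$. For $\cos\theta\neq0$ the analytic function $h$ has only isolated zeros, so $h'=\kappa^2ab$. The case $\cos\theta=0$ follows by continuity. The solution is finite for all $\tau$, so $d_\pm$ never vanish and Eq. (15) is valid throughout.

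Inserting the second of Eqs. (18) into Eq. (12) now gives

$$\mathcal J\propto VT^{1/2}\;{\rm f.p.}\!\int_0^\infty\frac{e^{-\Phi-i\chi}(a-ib)}{\sinh^{3/2}\tau}\,d\tau=\frac{VT^{1/2}}{\sqrt2}\;{\rm f.p.}\!\int_0^1dy\,\frac{1-y^2}{y^{3/2}}\,\mathcal E .$$

For $\mathcal E=1$ the last finite part is $-8/3$. Absorbing the constants into $\Lambda$ yields Eqs. (5) and (6). At $V=0$ we have $K=1$, so $G(0,T)-G(0,0)=B_\Sigma T^{1/2}$.

The same method gives the spectral function at finite bias. Consider

$$M=(\partial_{t_1}-D_+'/D_+)(\partial_{t_2}+D_-'/D_-)\,w .$$

By Eq. (14) the inverse three-halves powers at both ends cancel, so $M$ has the same analytic properties as $w$. Then $R\,w\times M$ has no poles and vanishes, and $M\cdot\tilde u$ is a constant times $R^{-2}$. Hence $M$ is a constant multiple of $w$, and comparison at $s=t_1$ gives $M=(\ln D_-)''\,w$.

Let $D_-\zeta(\tau,\omega)$ be the transform, with weight $e^{i\omega(t_1-s)}$, of the jump of $w_e$ across the segment. We normalize it so that $\zeta\simeq\tau^{1/2}$ at small $\tau$. Under this transform $\partial_{t_2}\to-\partial_\tau$ and $\partial_{t_1}\to\partial_\tau-i\omega$. Equations (3) and (4) imply $\Phi''=\kappa^2(a^2-b^2)$, so the relation for $M$ becomes

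$$\zeta''+i(h-\omega)\zeta'+\tfrac14\left[\sinh^{-2}\tau-\kappa^2(a-ib)^2\right]\zeta=0.\tag{20}$$

With $\omega$ in units of $\pi T$, Eqs. (9) and (11) give

$$S(\omega)=-\frac{3\Lambda T^{1/2}}{2\sqrt2}\;{\rm f.p.}\!\int_0^\infty d\tau\,\frac{e^{-\Phi}\,\zeta'}{\sinh\tau}.\tag{21}$$

For $V=0$ and $T\to0$ the solution is $\zeta=\tau^{1/2}\,{}_1F_1(\frac12;1;i\omega\tau)$. In physical units this gives $S=(3\sqrt2/\pi)\Lambda(-i\omega)^{1/2}$, the known square root singularity [6,15].

We next examine the scaling function at low bias. Let $L=\ln\cosh\frac\tau2$ and $\sigma_n=1+\frac12+\dots+\frac1n$. Iterating Eqs. (3) and (4) through order $m^2$ gives

$$\chi=m\tau\cos\theta,\quad\Phi=4\kappa^2L,\quad b\sinh\tfrac\tau2=2mL\cos\theta,\quad a\cosh\tfrac\tau2=1-m^2\cos^2\theta\sum_{n\ge1}\frac{\sigma_ny^{2n}}{n}.$$

To the same order,

$$1-\mathcal E=im\cos\theta\sum_{n\ \rm odd}\frac{2(2n+1)}{n(n+1)}\,y^n+m^2\sum_{n\ \rm even}\left[\frac{4(2n+1)\sigma_n}{n(n+1)}\cos^2\theta+\frac4n\sin^2\theta\right]y^n,$$

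with $n\geq1$. In Eq. (5) each $y^n$ integrates to $3/[(2n-1)(2n+3)]$. Thus

$$\frac{G(V,T)-G(0,T)}{T^{1/2}}=B_A\frac{k_1}{\pi}(\Gamma_L-\Gamma_R)\frac VT+B_\Sigma\frac{3}{4\pi^2}\left[k_2(\Gamma_L-\Gamma_R)^2+4k_3\Gamma_L\Gamma_R\right]\frac{V^2}{T^2}+\dots\tag{22}$$

The three sums have the closed forms [18]

$$\begin{aligned}
k_1&=\pi+4\ln2-4\approx1.914,\\
k_2&=\tfrac12\pi^2-4\pi+(16+4\pi)\ln2-8\ln^22-8\beta(2)\approx0.998,\\
k_3&=6\ln2-\pi-\tfrac23\approx0.351,
\end{aligned}$$

where $\beta(2)$ is Catalan's constant.

For a weak probe the curvature is $3k_2/4\pi^2\approx0.0758$, which reproduces the equilibrium value quoted in Ref. [4]. It falls to $0.0266$ for equal couplings. Using the $V=0$ amplitude in Eq. (2), as in Ref. [8], would replace the square bracket in Eq. (22) by $k_2/4$. Even for equal couplings the exact value is $1.41$ times larger. The bias therefore changes the scattering amplitude already in the leading scaling term.

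At high bias we take $T\to0$ with $r=m\tau$ fixed and $V>0$. Equations (3) and (19) are then solved by $h=m\cos\vartheta$, $\kappa a=m\sin\vartheta$, and $\kappa b=-m\dot\vartheta$, where the dot means $d/dr$ and

$$\ddot\vartheta+\frac{\dot\vartheta}{r}+\sin\vartheta\cos\vartheta=0,\qquad\vartheta(0)=\theta,\quad\dot\vartheta(0)=0.\tag{23}$$

This is a damped pendulum released from rest at the angle $2\theta$. With $\dot\chi=\cos\vartheta$ and $\dot\Phi=r(\sin^2\vartheta+\dot\vartheta^2)$ we obtain

$$G(V,0)-G(0,0)=\frac32\left(\frac V{2\pi}\right)^{1/2}\left(B_\Sigma\,{\rm Re}\,\mathcal A+B_A\,{\rm Im}\,\mathcal A\right),$$

$$\mathcal A(\theta)=\frac{3}{4\sqrt2}\int_0^\infty\frac{dr}{r^{3/2}}\left[1-e^{-\Phi-i\chi}\,\frac{\sin\vartheta+i\dot\vartheta}{\sin\theta}\right].\tag{24}$$

The two extreme couplings are elementary. For $\theta\to0$ we have $\vartheta=\theta J_0(r)$, and the bracket is $1-{}_1F_1(\frac32;2;-2ir)$. This gives $\mathcal A=4e^{i\pi/4}/\sqrt\pi$ and reproduces the asymptote $H\simeq(3/\pi)(V/T)^{1/2}$ of Ref. [7]. For $\theta=\pi/2$ the pendulum stays inverted, the bracket is $1-e^{-r^2/2}$, and $\mathcal A=2^{1/4}\Gamma(7/4)$.

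The nonlinear term in Eq. (3) can be checked independently. Up to total derivatives, the first three normal ordered powers of $\partial\phi$ are fermion bilinears. At $T=0$ their averages are therefore $m\cos\theta$, $m^2$, and $m^3\cos\theta$. Expanding the exponential that defines $d_+$ gives

$$\ln d_+=-\tfrac i2r\cos\theta-\tfrac18r^2\sin^2\theta-\tfrac i{24}r^3\sin^2\theta\cos\theta+\dots,$$

in agreement with Eqs. (15) and (23).

Charge counting also constrains the corrections to scaling. The allowed boundary operators of half odd dimension shift each species number by a half odd amount, and those of integer dimension shift it by an integer. To compensate Eq. (7), every term of $S$ must contain an odd number of the first kind. An operator of dimension $\Delta$ contributes a factor $E^{\Delta-1}$, where $E=\max(|V|,T)$. Only half odd powers of $E$ can therefore appear, up to logarithms. The relative correction to Eq. (6) is of order $E/T_K$, up to logarithms, and the term of relative order $(E/T_K)^{1/2}$ vanishes at any bias and coupling.

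We now turn to the bias asymmetry. Reversing $V$, or exchanging $\Gamma_L$ and $\Gamma_R$, reverses $b$ and $h$ and hence conjugates $K$. The $B_\Sigma$ term of Eq. (6) is thus even in $V$. The $B_A$ term is odd, and it vanishes for equal couplings. Particle-hole symmetry implies $S(-\omega)=S(\omega)^*$ in equilibrium, which makes $\Lambda$ real and $B_A=0$.

The asymmetry predicted in Ref. [5] therefore requires both unequal couplings and a particle-hole asymmetric impurity, such as one of mixed valence. Its shape is then the universal function ${\rm Im}\,\partial_m(mK)$. A symmetric measured curve does not by itself show that $\Gamma_L=\Gamma_R$. The curvature in Eq. (22) does measure $\Gamma_L\Gamma_R$ once $B_\Sigma$ is known.

Finally, we consider the quantum dot of Refs. [3,4,7], in which only channel 1 is biased. We take equal exchange couplings and particle-hole symmetry, so that $\lambda_f=B_A=0$. Species 3 and 4 are now in equilibrium and together contribute $(\sinh\tau)^{-1/2}$. With the upper sign in Eq. (10), the right side of Eq. (11) becomes

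$$(\sinh\tau)^{-1}\,\partial_{t_2}\!\left[w\,D_+\sqrt{\sinh\tau}\right].$$

One integration by parts shows that Eq. (6) holds with $K$ replaced by

$$K_{\rm dot}=1+\frac34\int_0^1dy\,\frac{1+y^2}{y^{3/2}}\left[1-\cosh\tfrac\tau2\;e^{-\Phi/2-i\chi}(a+ib)\right].\tag{25}$$

At $\theta=0$ this equals $K$, by Eq. (18), so $k_2$ is unchanged. The term $\Phi/2=2\kappa^2L$ replaces $k_3$ by $3\ln2-\frac\pi2+\frac23\approx1.175$. The device of Ref. [4] had a coupling ratio of about 8 and was analyzed with the weak probe curve. Equation (25) gives a low bias curvature 7% above that curve.

In conclusion, we have obtained the nonequilibrium scaling function of the two channel Anderson model for arbitrary couplings to the leads, together with its odd part and the spectral function. Three ordinary differential equations replace the NCA integral equations in the scaling regime, and the only nonuniversal inputs are the coupling ratio and two equilibrium amplitudes. The calculation does not cover $V$ or $T$ of order $T_K$, or a finite level splitting, and we have not refitted the experimental data.

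---

[1] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[2] D. C. Ralph and R. A. Buhrman, Phys. Rev. Lett. **69**, 2118 (1992); D. C. Ralph, A. W. W. Ludwig, J. von Delft, and R. A. Buhrman, *ibid.* **72**, 1064 (1994).

[3] Y. Oreg and D. Goldhaber-Gordon, Phys. Rev. Lett. **90**, 136602 (2003).

[4] R. M. Potok, I. G. Rau, H. Shtrikman, Y. Oreg, and D. Goldhaber-Gordon, Nature **446**, 167 (2007).

[5] M. H. Hettler, J. Kroha, and S. Hershfield, Phys. Rev. Lett. **73**, 1967 (1994); Phys. Rev. B **58**, 5649 (1998).

[6] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[7] M. Pustilnik, L. Borda, L. I. Glazman, and J. von Delft, Phys. Rev. B **69**, 115316 (2004).

[8] J. von Delft, A. W. W. Ludwig, and V. Ambegaokar, Ann. Phys. (N.Y.) **273**, 175 (1999).

[9] A. Mitra and A. Rosch, Phys. Rev. Lett. **106**, 106402 (2011).

[10] A. Schiller and S. Hershfield, Phys. Rev. B **51**, 12896 (1995); A. K. Mitchell and E. Sela, *ibid.* **85**, 235127 (2012); G. A. R. van Dalum, A. K. Mitchell, and L. Fritz, arXiv:2007.07239.

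[11] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).

[12] B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. **1620**, 120 (1996). This identification is not used in the derivation.

[13] V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992); J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B **506**, 565 (1997).

[14] A. M. Sengupta and A. Georges, Phys. Rev. B **49**, 10020 (1994); J. Ye, arXiv:cond-mat/9612029; G. Zaránd and J. von Delft, Phys. Rev. B **61**, 6918 (2000).

[15] H. Johannesson, N. Andrei, and C. J. Bolech, Phys. Rev. B **68**, 075112 (2003); H. Johannesson, C. J. Bolech, and N. Andrei, *ibid.* **71**, 195107 (2005).

[16] D. B. Gutman, Y. Gefen, and A. D. Mirlin, Phys. Rev. B **81**, 085436 (2010); I. V. Protopopov, D. B. Gutman, and A. D. Mirlin, arXiv:1212.0708.

[17] M. Sato, T. Miwa, and M. Jimbo, Publ. RIMS Kyoto Univ. **15**, 201 (1979). For a Painlevé equation in the nonlinear Luttinger liquid, see T. Price, D. L. Kovrizhin, and A. Lamacraft, arXiv:1606.08702.

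[18] Partial fractions reduce $k_1$ and $k_3$ to digamma values. For $k_2$, the generating function $\sum_n\sigma_nx^n=-\ln(1-x)/(1-x)$ gives
$$k_2=-4\int_0^1dx\,\frac{(1-x)(1-x^3)}{x^2}\left[\frac{\ln(1-x^2)}{1-x^2}+\frac{\ln(1+x^2)}{1+x^2}\right],$$
which splits into standard integrals.
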